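# A telescoping proof of the GGS conjecture

Claude

*Autonomous unpublished manuscript*

**Abstract.** Schedler proved that the Gerstenhaber–Giaquinto–Schack matrix of any Belavin–Drinfeld triple of type $A$ equals a twisted standard $R$-matrix. He expanded the twist as a product and cancelled the terms combinatorially. We give a short proof in which the product is never expanded. We place it in a sequence of products running from a lower triangular matrix to an upper triangular one, and sum the consecutive differences. An appendix proves the Yang–Baxter equation by matrix algebra, so that the whole GGS conjecture is obtained without quantum groups.

## 1. The theorem

### Notation

Let $n\ge2$, and let $V=\mathbb C^n$ have orthonormal basis $e_1,\dots,e_n$ and matrix units $e_{ij}$. Put $q=e^\hbar$ and $\omega=q-q^{-1}$. We work over $\mathbb C[[\hbar]]$. All entries below are entire in $\hbar$, so the results also hold for numerical $\hbar$.

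Let $P$ be the flip of $V\otimes V$ and $P^0=\sum_i e_{ii}\otimes e_{ii}$. Write $X^{21}=PXP$, and $X^t$ for the transpose. A statement in square brackets has value $1$ if true and $0$ if false.

A *root* means a positive root $\alpha=e_a-e_b$ with $a<b$. We picture it as the interval $[a,b]$, of length $|\alpha|=b-a$. Write $\alpha\lessdot\beta$ if the right end of $\alpha$ is the left end of $\beta$. For $\alpha=[a,b]$ and $\beta=[c,d]$ of equal length, put
$$E_{\alpha\beta}=e_{ba}\otimes e_{cd}.$$
This matrix unit sends $e_a\otimes e_d$ to $e_b\otimes e_c$, and $E_{\alpha\beta}^{21}=E_{\beta\alpha}^t$. The standard matrices are
$$r_{st}=\tfrac12P^0+\sum_\alpha E_{\alpha\alpha},\qquad R_{st}=q^{P^0}+\omega\sum_\alpha E_{\alpha\alpha}.$$
The only result we quote is that $R=R_{st}$ satisfies the Hecke relation and the quantum Yang–Baxter equation (QYBE) [Ji]:
$$(PR-q)(PR+q^{-1})=0,\qquad R^{12}R^{13}R^{23}=R^{23}R^{13}R^{12}.$$

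A *Belavin–Drinfeld triple* [BD] is a bijection $T:\Gamma_1\to\Gamma_2$ between sets of simple roots that preserves inner products and has no cycles. For $k\in\mathbb Z$, define $T^k\alpha$ additively whenever $T^k$ is defined on all simple summands of $\alpha$. Here $T^0$ is the identity on all roots. The $k$ for which $T^k\alpha$ is defined form an interval of integers. The corresponding $T^k\alpha$ are roots of equal length, and they are distinct because $T$ has no cycles. Fix $m\ge1$ such that $T^{m+1}$ is nowhere defined.

For $\beta=T^k\alpha$, put $\kappa_{\alpha\beta}=|\alpha|-1$ if $T^k$ reverses the orientation of $\alpha$ (the order of its simple summands), and $\kappa_{\alpha\beta}=0$ otherwise. Write $\alpha\prec\beta$ if $k\ge1$.

We identify a diagonal matrix $X=\sum X(x,y)\,e_{xx}\otimes e_{yy}$ with the bilinear form $(e_x,e_y)\mapsto X(x,y)$. Let $s$ be any skew form satisfying
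$$s(\alpha-T\alpha,\,\cdot\,)=\tfrac12(\alpha+T\alpha,\,\cdot\,)\qquad(\alpha\in\Gamma_1).\tag{1}$$

**The GGS matrix** [GGS, GH, S2]. Put
$$\mathbf a=\sum_{\alpha\prec\beta}(-1)^{\kappa_{\alpha\beta}}\bigl(E_{\alpha\beta}-E_{\alpha\beta}^{21}\bigr),\qquad \varepsilon=\mathbf a\,r_{st}+r_{st}\,\mathbf a+\mathbf a^2 .$$
Form $\tilde{\mathbf a}$ by replacing each entry $x$ of $\mathbf a$ by $xq^{xy}$, where $y$ is the corresponding entry of $\varepsilon$. Then
$$R_{\rm GGS}=q^s(R_{st}+\omega\tilde{\mathbf a})q^s .$$

**The twisted matrix** [ESS, S2]. For $\beta=T^k\alpha$ with $k\ge1$, define the right passing number
$$p^r_{\alpha\beta}=\begin{cases}\frac12&\text{if }\alpha\lessdot\beta,\\ 1&\text{if }\alpha\lessdot T^i\alpha\text{ for some }0<i<k\text{ and }T^{k-i}\text{ preserves the orientation of }\alpha+T^i\alpha,\\ 0&\text{otherwise.}\end{cases}$$
Define $p^l_{\alpha\beta}$ in the same way using $\beta\lessdot\alpha$ and $T^i\alpha\lessdot\alpha$. These are the numbers $P^r,P^l$ of [S2]; see the remark in Section 4. Put
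$$J_k=1+\omega\sum_{\beta=T^k\alpha}(-q)^{-\kappa_{\alpha\beta}}\,q^{\,p^r_{\alpha\beta}-p^l_{\alpha\beta}}E^{21}_{\alpha\beta},\qquad J=J_1J_2\cdots J_m,$$
$$\bar R=J^{-1}R_{st}J^{21},\qquad R_J=q^s\bar Rq^s .$$

**Theorem 1** (Schedler [S2, Theorem 1.2]). *For every $T$ and $s$, we have $R_J=R_{\rm GGS}$.*

**Corollary 2** (the GGS conjecture). *$R_{\rm GGS}$ satisfies the QYBE and the Hecke relation.*

### Previous work and what is new

The conjecture was posed in [GGS]. Hodges proved the Cremmer–Gervais and orthogonal disjoint cases [H1, H2]. Further cases, and a computer verification for $n\le12$, are reported in [S1]. Etingof, Schedler and Schiffmann constructed a universal twist for every triple [ESS]; see also Isaev and Ogievetsky [IO]. Schedler [S2] then proved Theorem 1 and deduced Corollary 2 using [ESS].

That is the only proof for all triples that I know of. It occupies most of a 26-page paper. It uses bijections between families of "$T$-quadruples", a case analysis of their passing properties, and a partition of arbitrarily long "$T$-chains" into cancelling groups. The later approach through the associative Yang–Baxter equation [S3, Po] gives the QYBE only for a subclass of the orientation-preserving triples.

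What is new here is the proof of Theorem 1 in Sections 2–4. It covers all triples and uses no result of [S2] or [ESS]. We write $\bar R$ as the term $M_0$ of a sequence
$$M_k=\cdots U_{k-2}U_{k-1}\,D_k\,L_kL_{k+1}\cdots$$
with upper triangular $U$'s, diagonal $D$'s and lower triangular $L$'s. The difference $M_k-M_{k+1}$ is block triangular. In its diagonal blocks, $U_{k-j}$ cancels against $L_{k+j}$ for every $j\ge1$. This one identity (Lemma 4) replaces all the cancellation combinatorics.

Two ideas are borrowed. The matrices $N_k$ below are modelled on the factors of the twist in [ESS]. The use of the Hecke relation to recognize $\varepsilon$ in Section 4 is from [S2, Remark 2.1].

## 2. Blocks and factors

Fix $k\in\mathbb Z$. Cut $\{1,\dots,n\}$ between $i$ and $i+1$ whenever $T^k$ is undefined on $[i,i+1]$. Call the pieces *$k$-blocks*. Thus $T^k\alpha$ is defined exactly when $\alpha$ lies in a $k$-block.

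Since $T^k$ is an isomorphism of Dynkin subdiagrams, it carries each $k$-block $I$ with $|I|\ge2$ onto a $(-k)$-block $I'$. It acts by a bijection $\sigma:I\to I'$ which is a translation ($\eta_I=1$) or a reflection ($\eta_I=-1$):
$$T^k(e_a-e_b)=\eta_I\,(e_{\sigma a}-e_{\sigma b}).$$
We call $I$ *translated* or *reflected* accordingly, choosing the translation when $|I|=2$. If $T^k$ is defined on $\alpha$ and $\gamma$, then
$$[T^k\alpha\lessdot T^k\gamma]=\begin{cases}[\alpha\lessdot\gamma]&\text{if $\alpha$ or $\gamma$ lies in a translated $k$-block},\\ [\gamma\lessdot\alpha]&\text{if $\alpha$ or $\gamma$ lies in a reflected $k$-block}.\end{cases}\tag{2}$$
This is clear within one block, and all three brackets vanish if the blocks differ.

Let $V_I$ be the span of the $e_x$ with $x\in I$. Then $V\otimes V$ is the direct sum of the *$k$-cells* $V_I\otimes V_K$, where $I$ is a $k$-block and $K$ is a $(-k)$-block. A cell $V_I\otimes V_{I'}$ is called translated or reflected as $I$ is. All other cells are called *unmatched*. Define
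$$\Omega_k=\sum_{|I|\ge2}\eta_I\sum_{x\in I}e_{xx}\otimes e_{\sigma x,\sigma x},\qquad N_k=1+\omega\sum_{\beta=T^k\alpha}(-q)^{-\kappa_{\alpha\beta}}E_{\alpha\beta},$$
where $I$ runs over $k$-blocks. Then $\Omega_0=P^0$, $\Omega_k^{21}=\Omega_{-k}$ and $N_k^{21}=N_{-k}^t$.

Both matrices preserve every $k$-cell, and they act as follows.

* **Unmatched cell.** Here $N_k=1$ and $\Omega_k=0$.

* **Translated cell.** Here $N_k=1+\omega X$, where $X$ sends $e_a\otimes e_{\sigma b}$ to $e_b\otimes e_{\sigma a}$ if $a<b$, and to $0$ otherwise. So $X^2=0$ and $X\Omega_k=\Omega_kX=0$. Let $\Pi=X+X^t+\Omega_k$, which is the involution $e_x\otimes e_{\sigma y}\mapsto e_y\otimes e_{\sigma x}$ of the cell. Then
$$N_kq^{\Omega_k}-(N_k^t)^{-1}q^{-\Omega_k}=\omega\Pi.\tag{3}$$

* **Reflected cell.** Let $W$ be the span of the vectors $v_x=e_x\otimes e_{\sigma x}$. Then $-\Omega_k$ is the coordinate projection onto $W$. For $\alpha=[a,b]$, the unit $E_{\alpha,T^k\alpha}$ sends $v_a$ to $v_b$. Let $X$ send $v_x$ to $v_{x+1}$ for $x<\max I$, and kill the other basis vectors. Then
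$$N_k=1+\omega\sum_{i\ge1}(-q)^{1-i}X^i=(1+qX)(1+q^{-1}X)^{-1}.$$

In every case,
$$N_k\Omega_k=\Omega_kN_k,\qquad N_k^{-1}=N_k\big|_{q\mapsto q^{-1}}.\tag{4}$$

**Lemma 3.** *Let $\alpha=[a,b]$ and $\beta=[c,d]$ have equal length, and suppose $T^l\alpha$ and $\gamma=T^{-l}\beta$ are defined.*

1. *If $\gamma\ne\alpha$, the pair $\bigl(\Omega_l(b,c),\Omega_l(a,d)\bigr)$ equals $\bigl([\alpha\lessdot\gamma],[\gamma\lessdot\alpha]\bigr)$ when the $l$-block of $\alpha$ is translated, and $(0,0)$ when it is reflected.*
2. *In all cases, $q^{\Omega_l}E_{\alpha\beta}\,q^{-\Omega_l}=q^{w_l(\alpha,\beta)}E_{\alpha\beta}$, where*
$$w_l(\alpha,\beta)=[\alpha\lessdot T^{-l}\beta]-[\beta\lessdot T^l\alpha].$$

*Proof.* If $\alpha$ and $\gamma$ lie in different $l$-blocks, all these entries and brackets vanish. Otherwise write $\gamma=[x,y]$.

For a translation, $(c,d)=(\sigma x,\sigma y)$, so the two entries are $[b=x]$ and $[a=y]$. For a reflection, $(c,d)=(\sigma y,\sigma x)$, so they are $-[b=y]$ and $-[a=x]$, and both equal $-[\alpha=\gamma]$. This proves part 1. By (2), the difference of the two entries is $w_l(\alpha,\beta)$ in either case, which proves part 2. ∎

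Define diagonal matrices $\theta_k$ for all $k\in\mathbb Z$ by
$$\theta_0=-\tfrac12P^0,\qquad\theta_{k+1}=\theta_k+\Omega_k .$$
For $k\ge1$ we have $\theta_k=\frac12\Omega_0+\Omega_1+\dots+\Omega_{k-1}$ and $\theta_k^{21}=-\theta_{1-k}$. Lemma 3(1), applied for $l=0,\dots,k-1$, shows that the passing numbers are entries of $\theta_k$:
$$\theta_k(b,c)=p^r_{\alpha\beta},\qquad\theta_k(a,d)=p^l_{\alpha\beta}\qquad\text{for }\alpha=[a,b],\ \beta=T^k\alpha=[c,d].\tag{5}$$

For all $k\in\mathbb Z$ put
$$L_k=q^{\theta_k}N_kq^{-\theta_k}=q^{\theta_{k+1}}N_kq^{-\theta_{k+1}},\qquad U_k=(L_k^t)^{-1},\qquad D_k=q^{-2\theta_k}.$$
The two expressions for $L_k$ agree by (4). For $|k|>m$ we have $L_k=U_k=1$.

For $k\ge1$, (5) gives $J_k^{21}=L_k$. Hence $J_k=q^{-\theta_{1-k}}N_{-k}^tq^{\theta_{1-k}}=L_{-k}^t$. Also $D_0L_0=R_{st}$. Therefore $\bar R=M_0$, where
$$M_k=U_{-m}\cdots U_{k-1}\,D_k\,L_k\cdots L_m\qquad(-m\le k\le m+1).$$

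## 3. The telescoping sum

Put $Q_k=D_kL_k-U_kD_{k+1}$. Directly from the definitions,
$$M_k-M_{k+1}=\cdots U_{k-2}U_{k-1}\,Q_k\,L_{k+1}L_{k+2}\cdots,\tag{6}$$
$$Q_k=q^{-\theta_k}\bigl(N_kq^{\Omega_k}-(N_k^t)^{-1}q^{-\Omega_k}\bigr)q^{-\theta_{k+1}}.\tag{7}$$
In particular, $Q_k$ preserves every $k$-cell. Let $\pi_k(X)$ denote the block diagonal part of $X$ with respect to the decomposition into $k$-cells.

**Lemma 4.** *For all $k\in\mathbb Z$ and $j\ge1$,*
$$Q_k\,\pi_k(L_{k+j})=\pi_k(L_{k-j})^t\,Q_k .$$

*Proof.* We work on one $k$-cell at a time. On an unmatched cell, $Q_k=0$.

On a reflected cell, all nonzero rows and columns of $Q_k$ belong to $W$. Suppose a unit $E_{\alpha\beta}$ of this cell has its row or its column in $W$. Then $\beta$ has the same left end or the same right end as $T^k\alpha$, so $\beta=T^k\alpha$. Such a unit does not occur in $L_{k\pm j}$. Hence both sides equal $Q_k$.

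On a translated cell $V_I\otimes V_{I'}$, (3) and (7) give $Q_k=\omega\,q^{-\theta_k}\Pi\,q^{-\theta_{k+1}}$. Use the first expression for $L_{k+j}$ and the second for $L_{k-j}$. The claim becomes
$$\Pi\,q^{Y}\pi_k(N_{k+j})\,q^{-Y}\,\Pi=q^{Z}\pi_k(N_{k-j})^t\,q^{-Z},\qquad Y=\sum_{i=1}^{j-1}\Omega_{k+i},\quad Z=\sum_{i=1}^{j-1}\Omega_{k-i}.\tag{8}$$

The off-diagonal terms on both sides are indexed by the pairs of roots $\alpha,\gamma$ in $I$ with $\gamma=T^j\alpha$. Such a pair contributes $E_{\alpha,T^k\gamma}$ to $\pi_k(N_{k+j})$, and
$$E_{\gamma,T^k\alpha}^t=\Pi\,E_{\alpha,T^k\gamma}\,\Pi$$
to $\pi_k(N_{k-j})^t$. Both coefficients are $\omega(-q)^{-\kappa_{\alpha\gamma}}$, because $T^k$ preserves orientation on $I$.

It remains to compare the two conjugations. The roots $T^i\alpha$ and $T^{k+i}\alpha$ are defined for $i=0$ and $i=j$, hence for all $i$ between. So Lemma 3(2) applies. The summands $\Omega_{k+i}$ of $Y$ and $\Omega_{k-i}$ of $Z$ contribute the exponents
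$$\begin{aligned}w_{k+i}(\alpha,T^k\gamma)&=[\alpha\lessdot T^{-i}\gamma]-[T^k\gamma\lessdot T^{k+i}\alpha],\\ -w_{k-i}(\gamma,T^k\alpha)&=[T^k\alpha\lessdot T^{k-i}\gamma]-[\gamma\lessdot T^i\alpha].\end{aligned}$$
These are equal by (2), since $\alpha$ and $\gamma$ lie in the translated block $I$. This proves (8). ∎

Let $\mathcal A_-$ be the span of all $E_{\alpha\beta}$ with $|\alpha|=|\beta|$. Let $\mathcal A_+=\mathcal A_-^t$, and let $\mathcal A_0$ be the diagonal matrices. Then $\mathcal A=\mathcal A_-\oplus\mathcal A_0\oplus\mathcal A_+$ is the algebra of operators preserving the grading $\deg(e_x\otimes e_y)=x+y$. The summands $\mathcal A_\mp$ are its strictly lower and strictly upper triangular parts. We have $L_k\in1+\mathcal A_-$ and $U_k\in1+\mathcal A_+$.

**Lemma 5.** *We have $M_k-M_{k+1}\equiv Q_k$ modulo $\mathcal A_+$ for $0\le k\le m$, and modulo $\mathcal A_-$ for $-m\le k<0$.*

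*Proof.* Let $k\ge0$. Let $\mathcal P$ be the tensor product of the block upper triangular matrices for the $k$-blocks with the block lower triangular matrices for the $(-k)$-blocks. This is an algebra containing $\mathcal A_+$, and $\pi_k$ is multiplicative on it. A unit $E_{\alpha\beta}$ lies in $\mathcal P$ only if it acts within a $k$-cell. Hence $X\equiv\pi_k(X)$ modulo $\mathcal A_+$ for all $X\in\mathcal A\cap\mathcal P$.

Every factor in (6) lies in $\mathcal A\cap\mathcal P$. This is clear for $Q_k$ and the $U_l$. For $l>k$, the matrix $L_l$ preserves the $k$-cells, because $\beta=T^l\alpha$ implies that $T^k\alpha$ and $T^{-k}\beta$ are defined. Therefore
$$M_k-M_{k+1}\equiv\cdots\pi_k(U_{k-2})\,\pi_k(U_{k-1})\,Q_k\,\pi_k(L_{k+1})\,\pi_k(L_{k+2})\cdots .$$
Now $\pi_k(U_{k-j})$ is the inverse of $\pi_k(L_{k-j})^t$. By Lemma 4 the factors cancel in pairs from the inside out, leaving $Q_k$.

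For $k<0$, argue in the same way with the transposed algebra $\mathcal P^t$. It contains $\mathcal A_-$, and hence every $L_l$. It also contains the $U_l$ with $l<k$, since these now preserve the $k$-cells. ∎

We have
$$M_0=M_{m+1}+\sum_{k=0}^m(M_k-M_{k+1})=M_{-m}-\sum_{k=-m}^{-1}(M_k-M_{k+1}),$$
with $M_{m+1}\in D_{m+1}+\mathcal A_+$ and $M_{-m}\in D_{-m}+\mathcal A_-$. By Lemma 5, the first expression gives the diagonal and lower parts of $M_0$, and the second gives its upper part. The result is
$$\bar R=D_0+\sum_{k=0}^mD_k(L_k-1)+\sum_{k=1}^m(U_{-k}-1)D_{1-k}.$$
Substituting the definitions, we obtain
$$\bar R=R_{st}+\sum_{k=1}^m q^{-\theta_k}(N_k-1)q^{-\theta_k}+\sum_{k=1}^m\bigl(q^{\theta_k}(N_k^{-1}-1)q^{\theta_k}\bigr)^{21}.$$
Put $\mu_{\alpha\beta}=\kappa_{\alpha\beta}+p^r_{\alpha\beta}+p^l_{\alpha\beta}$. By (4) and (5), the last formula reads
$$\boxed{\ \bar R=R_{st}+\omega\sum_{\alpha\prec\beta}(-1)^{\kappa_{\alpha\beta}}\bigl(q^{-\mu_{\alpha\beta}}E_{\alpha\beta}-q^{\mu_{\alpha\beta}}E_{\alpha\beta}^{21}\bigr).\ }\tag{9}$$

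## 4. End of the proof of Theorem 1

It remains to match the exponents in (9) with the entries of $\varepsilon$. Expanding (9) gives
$$\bar R=1+2\hbar\bar r+2\hbar^2H+O(\hbar^3),$$
where $\bar r=r_{st}+\mathbf a$ and
$$H=\tfrac14P^0-\sum_{\alpha\prec\beta}(-1)^{\kappa_{\alpha\beta}}\mu_{\alpha\beta}\bigl(E_{\alpha\beta}+E^{21}_{\alpha\beta}\bigr).$$
Note that $H^{21}=H$ and $\bar r+\bar r^{21}=P$.

The matrix $P\bar R=(J^{21})^{-1}(PR_{st})J^{21}$ is conjugate to $PR_{st}$. So $\bar R$ satisfies the Hecke relation, which we write as $\bar R^{21}\bar R=1+\omega P\bar R$. The coefficient of $\hbar^2$ gives $H+\bar r^{21}\bar r=P\bar r$, that is, $H=\bar r^{\,2}$. Since $r_{st}^2=\frac14P^0$,
$$\varepsilon=\bar r^{\,2}-r_{st}^2=-\sum_{\alpha\prec\beta}(-1)^{\kappa_{\alpha\beta}}\mu_{\alpha\beta}\bigl(E_{\alpha\beta}+E^{21}_{\alpha\beta}\bigr).$$
Thus the product of the corresponding entries of $\mathbf a$ and $\varepsilon$ is $-\mu_{\alpha\beta}$ at $E_{\alpha\beta}$, and $\mu_{\alpha\beta}$ at $E^{21}_{\alpha\beta}$. So (9) says $\bar R=R_{st}+\omega\tilde{\mathbf a}$. Multiplying on both sides by $q^s$ proves Theorem 1. ∎

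**Remark (conventions).** In [S2], $R_{\rm GGS}$ is also described as the unique matrix with entries of the form $xq^y\omega^z$, $z\in\{0,1\}$, that is congruent to $q^{2(\bar r+s)}$ modulo $\hbar^3$. Our argument gives this description too. The entries of $R_J$ have that form by (9), and $H=\bar r^{\,2}$ gives $R_J\equiv q^sq^{2\bar r}q^s\equiv q^{2(\bar r+s)}$.

The orientation condition for passing numbers is stated in [S2] as follows: $T^i$ and $T^k$ give $\alpha$ the same orientation. For $|\alpha|\ge2$ this is equivalent to ours. A simple root has no orientation of its own, so we read it off $\alpha+T^i\alpha$. This loses nothing, since at most one $J\in1+\hbar\mathcal A_+$ can satisfy Theorem 1. Indeed, if two such matrices differed by a leading term $\hbar^pZ$, then $Z=Z^{21}\in\mathcal A_+\cap\mathcal A_-=0$.

## Appendix. The Yang–Baxter equation

Corollary 2 follows from Theorem 1 and [ESS], as in [S2]. To remove this last dependence, we prove directly that $R_J$ satisfies the Hecke relation and the QYBE. The strategy is that of [ESS, IO]: mixed Yang–Baxter relations imply a cocycle identity. We carry it out with matrices.

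**Reduction to real $s$.** If $s'+is''$ solves (1), with $s',s''$ real, then so does $s'+zs''$ for every $z\in\mathbb C$. Each $\hbar$-coefficient of the desired identities is polynomial in $z$. So we may assume that $s$ is real.

**Rewriting the twist.** Write $s(x,y)=(Sx,y)$ and put $\tau=(S+\frac12)^{-1}(S-\frac12)$. This operator is orthogonal and commutes with $S$. It extends $T$, by (1). Define
$$\hat\Omega_k(x,y)=(\tau^kx,y),\qquad\rho_k(x,y)=\bigl((S+\tfrac12)\tau^kx,y\bigr),\qquad R_k=q^{\hat\Omega_k}N_k .$$
Then $R_0=R_{st}$, $\rho_k-\rho_{k+1}=\hat\Omega_k$ and $\rho_1=s-\frac12P^0$.

Both $\hat\Omega_l$ and $\Omega_l$ send $(\alpha,y)$ to $(T^l\alpha,y)$ and $(x,\beta)$ to $(x,T^{-l}\beta)$, whenever these are defined. Their difference is therefore scalar on each $l$-cell, and so commutes with $N_k$ for $k\ge l\ge0$. It follows that $\hat\Omega_k$ commutes with $N_k$, and that for $k\ge1$
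$$L_k=q^{s-\rho_k}N_kq^{\rho_k-s}=q^{s-\rho_k}R_kq^{\rho_{k+1}-s}.$$
Hence $J^{21}q^s=q^{P^0/2}G$, where $G=R_1\cdots R_m\,q^{\rho_{m+1}}$. Since $P^0$ commutes with $PR_{st}$,
$$PR_J=G^{-1}(PR_{st})\,G.\tag{10}$$
This gives the Hecke relation.

**Lemma 6.** *For $j,l\ge0$,*
$$R_j^{12}R_{j+l}^{13}R_l^{23}=R_l^{23}R_{j+l}^{13}R_j^{12}.\tag{$Y_{j,l}$}$$

*Proof.* The relation $Y_{0,0}$ is the QYBE for $R_{st}$. The matrix $(R_k^t)^{21}$ is the matrix $R_k$ for the data $(T^{-1},-s)$. So transposing and exchanging the outer tensor factors turns $Y_{j,l}$ for $T$ into $Y_{l,j}$ for $T^{-1}$. It therefore suffices to prove $Y_{j,0}\Rightarrow Y_{j,l}$ for all triples. We then get, in turn, $Y_{0,j}$ for $T^{-1}$, $Y_{j,0}$ for $T$, and $Y_{j,l}$.

All factors of $Y_{j,l}$ preserve $V\otimes V\otimes V_K$ for each $(-l)$-block $K$, so fix $K$. If $K=\{z\}$, put $u=e_z$. Otherwise $K=\sigma I$ for an $l$-block $I$ of sign $\eta$, and we put $u=e_{\sigma y}-\eta\,\tau^le_y$, which is independent of $y\in I$. Let $g_i$ be the diagonal matrix with entries $g_i(x)=q^{(\tau^{i+l}e_x,u)}$. Then $g_j\otimes g_0$ commutes with every $E_{\alpha,T^j\alpha}$, and hence with $R_j$.

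If $K=\{z\}$, then $R_{i+l}=g_i\otimes1$ on $V\otimes V_K$ for $i\ge0$, and $Y_{j,l}$ follows.

Otherwise, define a linear map $\phi$ from upper triangular matrices to $\operatorname{End}V_K$ by
$$\phi(e_{xy})=\begin{cases}e_{\sigma x,\sigma y}&\text{if }\eta=1,\\(-q)^{x-y}e_{\sigma y,\sigma x}&\text{if }\eta=-1,\end{cases}\qquad(x,y\in I),$$
and $\phi(e_{xy})=0$ for all other units. It is a homomorphism if $\eta=1$ and an antihomomorphism if $\eta=-1$. We claim that
$$R_{i+l}\big|_{V\otimes V_K}=(g_i\otimes1)\cdot(\mathrm{id}\otimes\phi)(R_i^{\eta})\qquad(i\ge0).\tag{11}$$

The diagonals agree because $q^{\hat\Omega_{i+l}(x,\sigma y)}=g_i(x)\,q^{\eta\hat\Omega_i(x,y)}$. The off-diagonal units on both sides are the $E_{\alpha\beta}$ with $\alpha=[a,b]$, $\gamma=T^i\alpha=[x,y]$ in $I$, and $\beta=T^l\gamma$. For $\eta=1$, their coefficients agree by the same formula. For $\eta=-1$, using (4), the left and right coefficients are
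$$\omega\,g_i(b)\,q^{-\hat\Omega_i(b,y)}(-q)^{-\kappa_{\alpha\beta}}\qquad\text{and}\qquad-\omega\,g_i(b)\,q^{-\hat\Omega_i(b,x)}(-q)^{\kappa_{\alpha\gamma}-|\alpha|}.$$
These agree because $\hat\Omega_i(b,x)-\hat\Omega_i(b,y)=(e_b,\alpha)=-1$ and $\kappa_{\alpha\beta}+\kappa_{\alpha\gamma}=|\alpha|-1$. This proves (11).

Put $\Phi(X)=(g_j\otimes g_0\otimes1)\cdot(\mathrm{id}\otimes\mathrm{id}\otimes\phi)(X^\eta)$. By (11), on $V\otimes V\otimes V_K$ we have
$$R_{j+l}^{13}R_l^{23}=\Phi(R_j^{13}R_0^{23}),\qquad R_l^{23}R_{j+l}^{13}=\Phi(R_0^{23}R_j^{13}).$$
Since $\Phi$ commutes with conjugation by $R_j^{12}$, the relation $Y_{j,0}$ implies $Y_{j,l}$. ∎

**The cocycle identity.** Label the edges of the grid $\{1,\dots,m+1\}^2$ by
$$(j,l)\to(j+1,l):\ R^{13}_{j+l-1}R_j^{12},\qquad\quad(j,l)\to(j,l+1):\ R^{13}_{j+l-1}R_l^{23}.$$
Multiply labels from left to right along paths. By Lemma 6, the two paths across each unit square have the same product. Hence so do the two boundary paths across the grid:
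$$\prod_l\bigl(R_l^{13}R_l^{23}\bigr)\prod_j\bigl(R_{j+m}^{13}R_j^{12}\bigr)=\prod_j\bigl(R_j^{13}R_j^{12}\bigr)\prod_l\bigl(R_{l+m}^{13}R_l^{23}\bigr).\tag{12}$$
All products run from $1$ to $m$.

The matrix $Z_j=\rho^{13}_{j+m+1}+\rho^{23}_{m+1}$ commutes with $R_j^{12}$, since $\rho_{j+m+1}(\alpha,\cdot)=\rho_{m+1}(T^j\alpha,\cdot)$. Also $R^{13}_{j+m}=q^{Z_{j-1}-Z_j}$, since $N_{j+m}=1$. Therefore
$$\prod_j\bigl(R^{13}_{j+m}R_j^{12}\bigr)=q^{Z_0}R_1^{12}\cdots R_m^{12}\,q^{-Z_m}.$$
Likewise $Z'_l=\rho^{13}_{l+m+1}+\rho^{12}_{m+1}$ commutes with $R_l^{23}$, since $\rho_{l+m+1}(\cdot,T^l\alpha)=\rho_{m+1}(\cdot,\alpha)$. Therefore
$$\prod_l\bigl(R^{13}_{l+m}R_l^{23}\bigr)=q^{Z'_0}R_1^{23}\cdots R_m^{23}\,q^{-Z'_m}.$$
Multiplying (12) on the right by $q^{\rho^{12}_{m+1}+\rho^{13}_{2m+1}+\rho^{23}_{m+1}}$ now gives
$$F:=A\,G^{12}=B\,G^{23},\qquad A=\Bigl(\prod_lR_l^{13}R_l^{23}\Bigr)q^{Z_0},\qquad B=\Bigl(\prod_jR_j^{13}R_j^{12}\Bigr)q^{Z'_0}.$$

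The matrix $(PR_{st})^{12}$ commutes with $Z_0$, and with each $R_l^{13}R_l^{23}$ by $Y_{0,l}$. So it commutes with $A$. Similarly, $(PR_{st})^{23}$ commutes with $B$ by $Y_{j,0}$. By (10),
$$F^{-1}(PR_{st})^{12}F=(PR_J)^{12},\qquad F^{-1}(PR_{st})^{23}F=(PR_J)^{23}.$$
The QYBE for a matrix $R$ is equivalent to the braid relation between $(PR)^{12}$ and $(PR)^{23}$. It holds for $R_{st}$, so it holds for $R_J$. Together with Theorem 1, this proves Corollary 2. ∎

## References

[BD] A. A. Belavin and V. G. Drinfeld, *Triangle equations and simple Lie algebras*, Soviet Sci. Rev. Sect. C 4 (1984), 93–165.

[ESS] P. Etingof, T. Schedler and O. Schiffmann, *Explicit quantization of dynamical r-matrices for finite dimensional semisimple Lie algebras*, J. Amer. Math. Soc. 13 (2000); arXiv:math/9912009.

[GGS] M. Gerstenhaber, A. Giaquinto and S. D. Schack, *Construction of quantum groups from Belavin–Drinfeld infinitesimals*, Israel Math. Conf. Proc. 7 (1993), 45–64.

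[GH] A. Giaquinto and T. J. Hodges, *Nonstandard solutions of the Yang–Baxter equation*, Lett. Math. Phys. 44 (1998), 67–75.

[H1] T. J. Hodges, *Nonstandard quantum groups associated to certain Belavin–Drinfeld triples*, Contemp. Math. 214 (1998), 63–70.

[H2] T. J. Hodges, *The Cremmer–Gervais solution of the Yang–Baxter equation*, Proc. Amer. Math. Soc. 127 (1999), 1819–1826.

[IO] A. P. Isaev and O. V. Ogievetsky, *On quantization of r-matrices for Belavin–Drinfeld triples*, arXiv:math/0010190.

[Ji] M. Jimbo, *A q-analogue of U(gl(N+1)), Hecke algebra, and the Yang–Baxter equation*, Lett. Math. Phys. 11 (1986), 247–252.

[Po] A. Polishchuk, *Massey products on cycles of projective lines and trigonometric solutions of the Yang–Baxter equations*, arXiv:math/0612761.

[S1] T. Schedler, *On the GGS conjecture*, arXiv:math/9903079.

[S2] T. Schedler, *Proof of the GGS conjecture*, Math. Res. Lett. 7 (2000); arXiv:math/0009173.

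[S3] T. Schedler, *Trigonometric solutions of the associative Yang–Baxter equation*, Math. Res. Lett. 10 (2003); arXiv:math/0212258.
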